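\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\bR{{\mathbb R}}
\def\bN{{\mathbb N}}
\def\bH{{\mathbb H}}
\def\bE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\Tr{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\qed{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large\bf Magnetic bottles on the Poincar\'e half-plane:\\
sharp trace inequalities and spectral asymptotics}%
\footnote{{\sl Keywords}: magnetic bottles, hyperbolic plane, Landau levels,
Golden--Thompson inequality, entropy, spectral asymptotics.}
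\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $-\Delta_A$ be a magnetic Laplacian on the hyperbolic or the Euclidean plane,
whose field $b$ is nonnegative and locally integrable.
We prove that the formula of Colin de Verdi\`ere, known as an asymptotic law for slowly
varying fields, is an exact upper bound for a class of spectral sums, whatever $b$ is. In particular
$\sum_j\lambda_j^{-s}\le\frac{(1-2^{-s})\zeta(s)}{2\pi}\int b^{1-s}$ for all $s>1$,
and the constant is optimal. We deduce the eigenvalue asymptotics of hyperbolic bottles
with no assumption on the derivatives of $b$, together with a converse.
\end{abstract}

\section{Introduction}

This paper is concerned with the eigenvalues $\lambda_j$ of the operator
$$-\Delta_A=y^2(D_x-A_1)^2+y^2(D_y-A_2)^2$$
on the hyperbolic plane $\bH$, and of its Euclidean counterpart, when the magnetic field $b$
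is strong enough at infinity to make the spectrum discrete. Such operators are called
magnetic bottles \cite{AHS}.

Colin de Verdi\`ere \cite{Col} found that the counting function of a Euclidean bottle
is asymptotic to the one obtained by placing a copy of the Landau levels at each point.
In dimension two this is
\begin{equation}\label{W}
W(\lambda)=\int\nu(|b|,\lambda)\,dv,\qquad
\nu(b,\lambda)=\frac b{2\pi}\,\sharp\{k\in\bN;\ (2k+1)b<\lambda\},
\end{equation}
with $\nu(0,\lambda)=\lambda/4\pi$; see also \cite{Tam,Mat}.
Morame and Truc proved the corresponding law on $\bH$ \cite{MT1} and on geometrically finite
surfaces \cite{MT2}. These works compare the field locally with a constant one, so they need a
control of its derivatives.

For an electric potential $V$ much more is known. By the Golden--Thompson--Symanzik inequality,
the classical partition function is an upper bound for the quantum one, for every $V$ and at every
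temperature \cite{Sim}. This gives the optimal bound on $\Tr(-\Delta+V)^{-s}$ \cite{DFLP}, and it reduces
Weyl's law to a lower bound. The inequality survives in a magnetic field, as do the sharp
Lieb--Thirring inequalities of \cite{LW}. But their right-hand sides do not see the field, and are infinite
for a bottle. Loss and Thaller \cite{LT} obtained optimal bounds on the heat semigroup which do see it, through a
constant lower bound for $b$; see also \cite{Erd}. Eigenvalue bounds which take the variation of $b$ into account
are given in \cite{She,BEKW}; they are not expressed by (\ref{W}).

We prove the missing inequality. For every field $b\ge0$ and every $t>0$,
\begin{equation}\label{intro}
\sum_j\frac{e^{-t\lambda_j}}{\lambda_j}\ \le\ \int_0^\infty\frac{e^{-t\lambda}}{\lambda}\,dW(\lambda)
\ =\ \frac1{4\pi}\int\ln\coth\frac{tb}2\;dv
\end{equation}
(Theorem \ref{main}). The factor $1/\lambda$ cannot be removed. It can be removed for the Pauli operator
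$-\Delta_A+b$ (Theorem \ref{pauli}). Moreover the defect in (\ref{intro}) controls the oscillation of $b$
at the magnetic length. For a large class of measurable fields, this yields a necessary and sufficient condition for
the asymptotic law to hold (Corollary \ref{iff}).

The upper bound uses no partition of the surface. Its starting point is Stam's idea \cite{Sta}
of estimating an entropy by integrating its production along a diffusion, in the quantum form
developed in \cite{KS,HKV}. The production is bounded below by a variational formula of the type of
\cite{PW,Kos}. A related deformation to the classical limit appears in \cite{Stu}.
Two further steps are needed here. We let the trial operators depend on the point, and obtain an entropy inequality which
contains an arbitrary reference field and an explicit gradient term. We then choose the reference field, in terms of the
trial states, so that the gradient terms have a nonnegative sum.

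We now fix the setting. The surface $M$ is $\bH$, with the metric $y^{-2}(dx^2+dy^2)$, or $\bR^2$.
Its measure is $dv$, and $(\partial_1,\partial_2)$ is the orthonormal frame
$(y\partial_x,y\partial_y)$, or $(\partial_x,\partial_y)$. On an open set $\Omega\subset M$ we are given a real one-form $A$ with
\begin{equation}\label{hypA}
A\in L^2_{loc}(\Omega),\qquad dA=b\,dv,\qquad b\in L^1_{loc}(\Omega).
\end{equation}
We put $\Pi=-id-A$. The operator $-\Delta_A$ is defined by the closure of the form
$\|\Pi f\|^2$ on $C_0^\infty(\Omega)$, and $N(\lambda)$ is the number of its eigenvalues below $\lambda$.
Scalar products are linear in the second variable.

\section{The constant magnetic field}

For a constant field $b>0$ on $\bR^2$, the integrated density of states is $\nu(b,\lambda)$.
We shall use the following form of the lower bound of \cite{Col}, given in \cite[Theorem A.2]{MT1}.
Let $N_R(b,\lambda)$ be the Dirichlet counting function of a square of side $R\ge b^{-1/2}$.
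There is an absolute constant $C_0$ such that, for $b<\lambda$ and $0<\eps\le1$,
\begin{equation}\label{square}
N_R(b,\lambda)\ge(1-\eps)^2R^2\,\nu\big(b,\lambda-C_0(\eps R)^{-2}\big).
\end{equation}

The diagonal of the heat kernel is $\ph(tb)/4\pi t$, where $\ph$ is the first of the following functions of $\theta>0$:
$$\ph=\frac\theta{\sinh\theta},\qquad L=-\frac{\ph'}\ph=\coth\theta-\frac1\theta,\qquad
u=\theta L,\qquad w=\theta^2L'=1-\ph^2 .$$
They satisfy
\begin{equation}\label{uw}
\theta^2=u^2+2u+w,\qquad\theta^2\ph''=(u^2-w)\ph,\qquad0<w<\min(1,u),\qquad u>\theta-1 .
\end{equation}
(The inequality $w<u$ says that $L/\theta=\sum_{k\ge1}2/(\theta^2+\pi^2k^2)$ has a negative derivative.)
We denote by $T_\theta(x)=\ph(\theta)+\ph'(\theta)(x-\theta)$ the tangent to $\ph$ at $\theta$.

Let $\langle\cdot\rangle$ be the mean over $\sigma\in[-1,1]$, and let $a=\theta(\coth\theta+\sigma)>0$.
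Then $\theta\,\partial_\theta a=a-\ph^2$, and elementary integrations give
\begin{equation}\label{means}
\langle\ln a\rangle=\ln\ph+\theta L,\qquad\langle1/a\rangle=1,\qquad\langle\sigma/a\rangle=-L,
\end{equation}
\begin{equation}\label{means2}
\Big\langle\frac{1-\sigma^2}a\Big\rangle=\frac{u+w}{\theta^2},\qquad
\Big\langle\frac{1-\sigma^2}{a^2}\Big\rangle=\frac{2u}{\theta^2},\qquad
\Big\langle\frac{1-\sigma^2}{a^3}\Big\rangle=\frac{u+w}{\theta^2\ph^2}.
\end{equation}
For two covectors $X,Y$ we define
\begin{multline}\label{qdef}
q_\theta(X,Y)=\theta^2|X|^2-|uX+wY|^2\\
-\theta^2\Big\langle(1-\sigma^2)\Big(\frac{|X|^2}a-\frac{a-\ph^2}{a^2}\,X\cdot Y
+\frac{(a-\ph^2)^2}{3a^3}|Y|^2\Big)\Big\rangle .
\end{multline}
By (\ref{uw}) and (\ref{means2}),
\begin{equation}\label{q}
q_\theta(X,Y)=u|X|^2-(u-w)\,X\cdot Y-c\,|Y|^2,\qquad c=uw+\tfrac23(w^2+w-u),
\end{equation}
and (\ref{qdef}) shows that $c\ge0$. Further properties of these functions are proved in the Appendix.

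\section{The case of a magnetic bottle: trace inequalities}

\subsection{The main theorem}

Let $h(x)=(1-x)_+$. The oscillation of $b$ at the scale $\sqrt t$ will be measured by
$$\cR_t(b)=\inf_{f\in H^1_{loc}(\Omega)}\int_\Omega\big(|f-h(tb)|^2+t|df|^2\big)\,dv .$$

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Assume (\ref{hypA}) and $b\ge0$, and let $t>0$.
If the integral below is finite, then $-\Delta_A$ has a compact resolvent and
\begin{equation}\label{mainE}
\sum_j\frac{e^{-t\lambda_j}}{\lambda_j}+c_0\,\cR_t(b)\ \le\ \frac1{4\pi}\int_\Omega\ln\coth\frac{tb}2\;dv .
\end{equation}
\end{theorem}

The equality in (\ref{intro}) is the expansion $\ln\coth(x/2)=2\sum_ke^{-(2k+1)x}/(2k+1)$.
We may integrate (\ref{intro}) against any positive measure in $t$. The measure $t^{s-2}dt$ gives the following.

\begin{corollary}\label{zeta}
Assume (\ref{hypA}) and $b\ge0$. For every $s>1$ such that $b^{1-s}$ is integrable,
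$$\sum_j\lambda_j^{-s}\ \le\ \frac{(1-2^{-s})\,\zeta(s)}{2\pi}\int_\Omega b^{1-s}\,dv .$$
For instance $\sum_j\lambda_j^{-2}\le\frac\pi{16}\int_\Omega b^{-1}dv$.
\end{corollary}

The Landau levels of $-\Delta_A+b$, which we also define by its form on $C_0^\infty(\Omega)$, are $2kb$, $k\ge1$.

\begin{theorem}\label{pauli}
Assume (\ref{hypA}) and $b\ge0$. For every $t>0$,
$$\Tr e^{-t(-\Delta_A+b)}\ \le\ \frac1{2\pi}\int_\Omega\frac b{e^{2tb}-1}\;dv ,$$
the integrand being $1/2t$ where $b=0$.
\end{theorem}

\begin{remark}\rm
None of the constants on the right-hand sides can be lowered. To see this, take a constant field $b\to\infty$ on a fixed disc,
with $tb$ fixed, and use Dirichlet bracketing and (\ref{square}).

The inequality $\Tr e^{t\Delta_A}\le(4\pi t)^{-1}\int_\Omega\ph(tb)\,dv$ is false. On a large Euclidean square, let $b$
alternate between $0$ and $2b_0$ on stripes of equal width. As the width tends to $0$, a suitable potential
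converges uniformly to that of the constant field $b_0$, and the heat trace converges too. But
$\ph(tb_0)>\frac12(1+\ph(2tb_0))$ for small $tb_0$.
\end{remark}

We first establish an entropy inequality (Proposition \ref{entropy}). Next we choose the reference field in it
(Lemma \ref{choice}), and then we combine the two.

\subsection{Technical transformations}

\subsubsection{Separation of the density and the current}

Let $F=(f_1,\dots,f_J)$ with $f_j\in C_0^\infty(\Omega)$. We associate with it
$$\gamma=\sum_j|f_j\rangle\langle f_j|,\qquad\rho=|F|^2,\qquad\cE=\|\Pi F\|^2,\qquad S(\gamma)=-\Tr\gamma\ln\gamma .$$
On $\{\rho>0\}$, put $X=d\ln\rho$. Projecting $\Pi F$ on the line spanned by $F$, we get
$$\Pi F=(V-\tfrac i2X)F+\Pi^\perp F,\qquad\Pi^\perp F\perp F,$$
where $V$ is a real one-form. We write $\Pi_\pm=\Pi_1\pm i\Pi_2$, and similarly $\partial_\pm,V_\pm,X_\pm$. Then
$$|\Pi^\perp_\pm F|^2=n\mp n',\qquad n=|\Pi^\perp F|^2,\qquad n'=2\Im\langle\Pi_1^\perp F,\Pi_2^\perp F\rangle .$$
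On $\{\rho=0\}$ we have $\Pi F=0$ almost everywhere, and we set all these quantities equal to $0$.

We identify two-forms with functions by means of $dv$. The current $\rho V=\Re\langle F,\Pi F\rangle$ satisfies
$$d(\rho V)=2\Im\langle\Pi_1F,\Pi_2F\rangle-b\rho=n'+\rho\,X\wedge V-b\rho .$$
Hence $\int\ell\,b\rho=\int\ell\,n'+\rho\,(\ell X+d\ell)\wedge V$ for every real locally Lipschitz function $\ell$.
Since $|\Pi F|^2=n+\rho|V|^2+\frac14\rho|X|^2$, completing the square in $V$ gives
\begin{equation}\label{energy}
\int(n-\ell\,n')\,dv\ \le\ \cE-\int\rho\Big(\ell\,b+\frac{|X|^2-|\ell X+d\ell|^2}4\Big)dv .
\end{equation}

\subsubsection{Random phases}

There is a centred Gaussian random \emph{harmonic} function $\Xi$ on $M$ such that
$\xi=\partial_+\Xi$ satisfies, at every point,
\begin{equation}\label{xi}
\bE|\xi|^2=1,\qquad\bE\,\xi^2=0 .
\end{equation}
Indeed, take $\Xi=\Re\sum_kG_k\chi_k$, where the $G_k$ are independent standard complex Gaussian variables, and the $\chi_k$
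are holomorphic functions such that $\sum_k|d\chi_k|^2$ is the metric. For $\bR^2$ the single function $z$ will do.
For $\bH$, in the disc model, we take $\chi_k=2z^k/\sqrt k$, $k\ge1$, which is Calabi's embedding \cite{Cal}.

Since $\Xi$ is harmonic, the vector field $\bar\xi\,\partial_+$ has no divergence. So, on test functions,
\begin{equation}\label{adj}
(\bar\xi\,\Pi_+)^\star=\xi\,\Pi_- .
\end{equation}

For $\eps\ge0$ we regard $F_\eps=e^{i\sqrt\eps\,\Xi}F$ as a smooth function with values in the Hilbert space of
square integrable random vectors. It corresponds to the operator
$\gamma_\eps=\bE\,(e^{i\sqrt\eps\,\Xi}\gamma\,e^{-i\sqrt\eps\,\Xi})$.
It has the same $\rho$, $X$, $V$ as $F$, and by (\ref{xi})
\begin{equation}\label{flow}
|\Pi_\pm^\perp F_\eps|^2=n\mp n'+\eps\rho,\qquad\|\Pi F_\eps\|^2=\cE+\eps\int\rho\,dv .
\end{equation}

\subsection{Technical lemmas}

\subsubsection{An entropy inequality}

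In the next statement $\theta/t$ is the reference field. No sign condition on $b$ is needed.

\begin{proposition}\label{entropy}
For every $t>0$ and every positive locally Lipschitz function $\theta$ on $\Omega$,
$$S(\gamma)-t\,\cE\ \le\ -\int\rho\Big[\ln\frac{4\pi t\rho}{\ph(\theta)}+L(\theta)(tb-\theta)
+\frac t{4\theta^2}\,q_\theta(d\ln\rho,d\ln\theta)\Big]dv .$$
\end{proposition}

\noindent{\bf Proof.} \emph{Step 1: large $\eps$.}
Let $\Omega'\Subset\Omega$ be an open set containing the support of $F$, and let $P$ be the operator $-\Delta_A$ on $\Omega'$.
The diagonal of the free heat kernel of $M$ at time $s$ is at most $1/4\pi s$. On $\bH$ this is read off from its value
$\frac1{2\pi}\int_0^\infty e^{-s(r^2+1/4)}r\tanh(\pi r)\,dr$.
Put $K=sP-\ln(4\pi s(\rho+\delta))$. The Golden--Thompson and diamagnetic inequalities \cite{Sim} give
$\Tr e^{-K}\le\int_{\Omega'}(\rho+\delta)\,dv$. We insert this in Gibbs' inequality
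$S(\gamma_\eps)-\Tr\gamma_\eps K\le\Tr e^{-K}-\Tr\gamma_\eps$, take $s=1/\eps$ and let $\delta\to0$.
By (\ref{flow}),
\begin{equation}\label{large}
S(\gamma_\eps)\le\frac\cE\eps+\int\rho\,\big(1+\ln\eps-\ln(4\pi\rho)\big)\,dv .
\end{equation}
In particular all these entropies are finite.

\emph{Step 2: entropy production.}
Fix $\eps\ge0$ and $\delta>0$. Let $\Xi$ now be a new independent copy of the random function, and let $U=e^{i\sqrt\delta\,\Xi}$.
From here on $\bE$ is the expectation over this copy. Then $\gamma_{\eps+\delta}=\bE\,(U\gamma_\eps U^\star)$.
Let $(x_i,\psi_i)$ and $(y_j,\psi_j')$ be complete orthonormal eigensystems of $U\gamma_\eps U^\star$ and of $\gamma_{\eps+\delta}$,
and put $o_{ij}=\langle\psi_i,\psi_j'\rangle$. Since the two operators have the same trace,
\begin{align*}
S(\gamma_{\eps+\delta})-S(\gamma_\eps)
&=\bE\sum_{i,j}|o_{ij}|^2\Big(x_i\ln\frac{x_i}{y_j}-x_i+y_j\Big)\\
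&=\bE\int_0^1(1-\tau)\sum_{i,j}\frac{(x_i-y_j)^2|o_{ij}|^2}{\tau x_i+(1-\tau)y_j}\,d\tau ,
\end{align*}
the terms with $x_i=y_j=0$ being omitted. For any complex number $z_{ij}$, the last fraction is at least
$$2(x_i-y_j)\Re(\bar o_{ij}z_{ij})-(\tau x_i+(1-\tau)y_j)|z_{ij}|^2 .$$
We take for $z_{ij}$ the matrix elements of a first order differential operator $Z_\tau$, and obtain
\begin{multline}\label{var}
S(\gamma_{\eps+\delta})-S(\gamma_\eps)\ge\bE\int_0^1(1-\tau)\Big[2\Re\big(\langle UF_\eps,Z_\tau UF_\eps\rangle
-\langle F_{\eps+\delta},Z_\tau F_{\eps+\delta}\rangle\big)\\
-\tau\|Z_\tau^\star UF_\eps\|^2-(1-\tau)\|Z_\tau F_{\eps+\delta}\|^2\Big]d\tau .
\end{multline}
Our choice is as follows. With $\sigma=2\tau-1$, and $a=\theta(\coth\theta+\sigma)$ as in Section 2, let
$$\eta_\tau=\frac1{\eps+a/t},\qquad
k_\tau=-\eta_\tau(V_+-\tfrac i2X_+)-i\tau(\eta_\tau X_++\partial_+\eta_\tau),$$
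$$K_\tau=\eta_\tau\Pi_++k_\tau,\qquad K'_\tau=\Pi_-\,\eta_\tau+\bar k_\tau,\qquad
Z_\tau=\sqrt\delta\,\big(\bar\xi K_\tau+\xi K'_{1-\tau}\big).$$
By (\ref{adj}), $Z_\tau^\star=\sqrt\delta\,(\xi K'_\tau+\bar\xi K_{1-\tau})$.
This choice is admissible. Indeed $k_\tau\sqrt\rho\in L^2$, and an eigenfunction with a nonzero eigenvalue is a linear functional
of $UF_\eps$ or of $F_{\eps+\delta}$. It is therefore smooth and $O(\sqrt\rho)$, so that $Z_\tau$ and $Z_\tau^\star$ map it into $L^2$
and integration by parts is allowed.

We have $\bE Z_\tau=0$ and $U^\star Z_\tau U=Z_\tau+\delta|\xi|^2(\eta_\tau+\eta_{1-\tau})$. Hence the mean of the difference
of scalar products in (\ref{var}) is $\delta\int(\eta_\tau+\eta_{1-\tau})\rho\,dv$.
In the two squared norms, the mixed terms disappear at leading order because $\bE\,\xi^2=0$.
Changing $\tau$ into $1-\tau$ in the terms with index $1-\tau$, we find that the right-hand side of (\ref{var}) equals
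\begin{equation}\label{prod}
\delta\int_0^1\Big[2\int\eta_\tau\rho\,dv-\tau\|K'_\tau F_\eps\|^2-(1-\tau)\|K_\tau F_\eps\|^2\Big]d\tau+O(\delta^{3/2}),
\end{equation}
uniformly for bounded $\eps$. By the definition of $k_\tau$,
\begin{align*}
K_\tau F_\eps&=\eta_\tau\Pi_+^\perp F_\eps-i\tau(\eta_\tau X_++\partial_+\eta_\tau)F_\eps,\\
K'_\tau F_\eps&=\eta_\tau\Pi_-^\perp F_\eps-i(1-\tau)(\eta_\tau X_-+\partial_-\eta_\tau)F_\eps .
\end{align*}
So, by (\ref{flow}), the bracket in (\ref{prod}) is
\begin{equation}\label{bracket}
\int\Big[(2\eta_\tau-\eps\eta_\tau^2)\rho-\eta_\tau^2(n+\sigma n')-\frac{1-\sigma^2}4\,\rho\,|\eta_\tau X+d\eta_\tau|^2\Big]dv .
\end{equation}
Summing over a subdivision of $[0,R]$ and letting $\delta\to0$, we see that $S(\gamma_R)-S(\gamma)$ is at least
the integral of (\ref{bracket}) over $(\eps,\tau)\in[0,R]\times[0,1]$.

\emph{Step 3: integration in $\eps$.}
As $R\to\infty$, we have $\int_0^R(2\eta_\tau-\eps\eta_\tau^2)\,d\eps=1+\ln(tR/a)+o(1)$. Also
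$$\int_0^\infty\eta_\tau^2\,d\eps=\frac ta,\qquad
\int_0^\infty|\eta_\tau X+d\eta_\tau|^2d\eps=t\Big(\frac{|X|^2}a-\frac{X\cdot da}{a^2}+\frac{|da|^2}{3a^3}\Big),$$
where $da=(a-\ph^2)Y$ and $Y=d\ln\theta$. We combine this with (\ref{large}) at $\eps=R$, and use (\ref{means}) and (\ref{qdef}):
\begin{multline*}
S(\gamma)\le\int\rho\Big(\theta L-\ln\frac{4\pi t\rho}\ph\Big)dv+t\int(n-Ln')\,dv\\
+\frac t4\int\rho\,\frac{\theta^2|X|^2-|uX+wY|^2-q_\theta(X,Y)}{\theta^2}\,dv .
\end{multline*}
It remains to apply (\ref{energy}) with $\ell=L(\theta)$, for which $\ell X+d\ell=(uX+wY)/\theta$.\qed

\subsubsection{A reference field adapted to the densities}

For $p\ge0$ and $\vartheta>0$, consider the affine function of $x$
$$\cA(p,\vartheta;x)=p-p\ln\frac p{\ph(\vartheta)}-p\,L(\vartheta)(x-\vartheta).$$
As $p-p\ln(p/\ph)\le\ph$, it satisfies
\begin{equation}\label{Atan}
\cA(p,\vartheta;x)\le T_\vartheta(x)-(p-\ph(\vartheta))L(\vartheta)(x-\vartheta).
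\end{equation}
We shall apply Proposition \ref{entropy} at all times $t\ge t_0$ simultaneously.
The function $\ph$ is concave near $0$, so the times at which the field is weak cannot be treated one by one.
They must share one reference field $\beta$.

\begin{lemma}\label{choice}
There is an absolute constant $c_1>0$ with the following property. Let $t_0>0$. Let $(p_t)_{t\ge t_0}$ be a smooth family
of positive functions on $\Omega$, such that $p_t+|dp_t|^2/p_t\le Ce^{-t/C}$ for some $C$.
Then there are positive locally Lipschitz functions $\beta$ and $\vartheta_t\le t\beta$ such that, almost everywhere on $\Omega$,
\begin{equation}\label{grad}
\int_{t_0}^\infty\frac{p_t}{\vartheta_t^2}\,q_{\vartheta_t}(d\ln p_t,d\ln\vartheta_t)\,dt\ \ge\ c_1t_0\,\big|d\big(h(t_0\beta)\big)\big|^2,
\end{equation}
and, for every number $b>0$,
\begin{equation}\label{zero}
\int_{t_0}^\infty\cA(p_t,\vartheta_t;tb)\,\frac{dt}t\ \le\ \ln\coth\frac{t_0b}2-c_1|h(t_0b)-h(t_0\beta)|^2 .
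\end{equation}
\end{lemma}

\noindent{\bf Proof.} \emph{Step 1: construction.}
Let $p_\star=\ph(6)$. Put $r(p)=\ph^{-1}(p)$ for $p\le p_\star$, and $r(p)=6$ for $p\ge p_\star$. Define $\Gamma$ by $\Gamma(0)=0$ and
$$\Gamma'(p)=\tfrac45\,(p/p_\star)^{1/4}\quad\text{for }p<p_\star,\qquad\Gamma'(p)=L(6)\quad\text{for }p>p_\star .$$
We divide the quadrant $\{p>0,\ \theta>0\}$ into two closed regions, and define
$$g(p,\theta)=\begin{cases}
(p-\ph(\theta))L(\theta)&\text{in region I}:\ \theta\le r(p),\\
\Gamma(p)-\Gamma(\ph(\theta))&\text{in region II}:\ \theta\ge r(p).
\end{cases}$$
In region I we have $\theta\le6$ or $p\le\ph(\theta)$. In region II we have $\theta\ge6$, $p\ge\ph(\theta)$ and $g\ge0$.
The two formulas agree on the common boundary. So $g$ is locally Lipschitz, with $|\partial_pg|\le1$ and
$|g|+|\theta\partial_\theta g|\le C(p+(1+\theta)\ph(\theta))$. We define $\beta$ and $\vartheta_t$, at each point of $\Omega$, by
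\begin{equation}\label{constraint}
G(\beta):=\int_{t_0}^\infty g(p_t,t\beta)\,dt=0,\qquad\vartheta_t=\min\big(t\beta,\,r(p_t)\big).
\end{equation}

Let us check that this makes sense. Set
$$H(\theta)=\tfrac25\,\theta\ph''+\tfrac13\,\ph'=\frac\ph\theta\Big(\tfrac25(u^2-w)-\tfrac13u\Big).$$
The quantity $\frac25\theta\partial_\theta g+\frac13g$ is at least $H(\theta)$ in region I, and at least
$\frac25u\ph\,\Gamma'(\ph)>0$ in region II. By Lemma \ref{elem}(ii), the derivative of $\beta^{5/6}G(\beta)$ is therefore bounded below
by a positive continuous function of $\beta$ alone.
As $\beta\to\infty$, $G$ tends to $\int\Gamma(p_t)\,dt>0$. As $\beta\to0$, it tends to $-\infty$, because
$g\le p-\ph L\,{\bf1}_{\theta\le6}$. So the root is unique, and it is a locally Lipschitz function of the point.

\emph{Step 2: proof of (\ref{grad}).}
We write $p,\vartheta,g$ for $p_t,\vartheta_t,g(p_t,t\beta)$, and put $\theta=t\beta$, $X=d\ln p$, $Y=d\ln\beta$.
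By (\ref{constraint}), the integrals in $t$ of $g$ and of $dg$ vanish. The left-hand side of (\ref{grad}) is thus $\int_{t_0}^\infty\cQ\,dt$, where
$$\cQ=\frac p{\vartheta^2}\,q_\vartheta(X,d\ln\vartheta)+\tfrac25\,Y\cdot dg+\tfrac13\,g\,|Y|^2 .$$
We claim that
\begin{equation}\label{claim}
\cQ\ge H(\theta)\,{\bf1}_{\theta\le6}\,|Y|^2\qquad\text{a.e.}
\end{equation}
Two Lipschitz functions have the same differential almost everywhere on the set where they coincide, so we may compute region by region.

In region I, $\vartheta=\theta$ and $dg=\frac p\theta(uX+wY)+\theta\ph''Y$. Minimizing over $X$ gives
$\cQ\ge(p\,\kappa/\theta^2+H)|Y|^2$, where
\begin{equation}\label{kappa}
\kappa(\theta)=\theta\Big(\frac{2w}5+\frac u3\Big)-c-\frac u4\Big(\frac{2\theta}5-1+\frac wu\Big)^2 .
\end{equation}
If $\theta\le6$, then $\kappa\ge0$ by Lemma \ref{elem}(iii). If $\theta>6$, then $0<p\le\ph(\theta)$, and the affine function
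$p\,\kappa/\theta^2+H$ of $p$ is nonnegative at both ends of this interval, by Lemma \ref{elem}(ii) and (iii).

In region II we first show that
\begin{equation}\label{regII}
q_\vartheta(X,d\ln\vartheta)\ge\vartheta L(\vartheta)|X|^2,\qquad3\,p\,\vartheta\,\Gamma'(p)^2\le25\,L(\vartheta)\,\Gamma(p).
\end{equation}
For $p\ge p_\star$ we have $\vartheta=6$. The first relation is then an equality, and the second follows from
$\Gamma(p)\ge\frac{16}{25}p$ and $18L(6)<16$.
For $p\le p_\star$ we have $p=\ph(\vartheta)$, so $X=-u\,d\ln\vartheta$, the functions $u,w,c$ being taken at $\vartheta\ge6$. Thus
$$q_\vartheta=\Big(u+\frac{u-w}u-\frac c{u^2}\Big)|X|^2\ge u|X|^2,$$
because $u>5$ and $c\le u$. Moreover $\vartheta\,\ph(\vartheta)^{1/4}$ decreases on $[6,\infty[$, so $\vartheta\,\Gamma'(p)\le\frac{24}5$.
As $p\Gamma'=\frac54\Gamma$, the left-hand side of the second relation is at most $18\,\Gamma$, and $18<25L(\vartheta)$. This proves (\ref{regII}).

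Now $dg=p\Gamma'(p)X+u\ph\,\Gamma'(\ph)Y$, with $u$ and $\ph$ taken at $\theta$. Therefore
\begin{multline*}
\cQ\ge\Big[\frac{pL(\vartheta)}\vartheta|X|^2+\tfrac25\,p\,\Gamma'(p)\,X\cdot Y+\tfrac13\Gamma(p)|Y|^2\Big]\\
+\Big[\tfrac25\,u\ph\,\Gamma'(\ph)-\tfrac13\Gamma(\ph)\Big]|Y|^2 .
\end{multline*}
The first bracket is nonnegative by (\ref{regII}), and the second because $\ph\,\Gamma'(\ph)=\frac54\Gamma(\ph)$ and $u>5$.
So (\ref{claim}) holds.

Let $\theta_0=t_0\beta$. By (\ref{claim}) and Lemma \ref{elem}(ii), $\int\cQ\,dt$ is nonnegative, and it is at least $|Y|^2/250\beta$
if $\theta_0\le1$. On the other hand $t_0|d(h(\theta_0))|^2\le{\bf1}_{\theta_0\le1}|Y|^2/\beta$. This gives (\ref{grad}).

\emph{Step 3: proof of (\ref{zero}).}
Consider the affine function $\Lambda_t(x)=\cA(p,\vartheta;x)+g\,(x-\theta)$. By (\ref{constraint}), the left-hand side of (\ref{zero})
equals $\int_{t_0}^\infty\Lambda_t(tb)\,dt/t$. Also $\ln\coth(t_0b/2)=\int_{t_0}^\infty\ph(tb)\,dt/t$.
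We claim that, on $[0,\infty[$,
\begin{equation}\label{lines}
\Lambda_t\le T_\theta\quad\text{if }\theta\le6,\qquad\qquad\Lambda_t\le\ph\quad\text{if }\theta\ge\theta_\star,
\end{equation}
where $\theta_\star\in\,]\frac52,3[$ is defined in Lemma \ref{elem}(i).

In region I, (\ref{Atan}) says that $\Lambda_t\le T_\theta$, and we apply Lemma \ref{elem}(i).
In region II, we split $g=g_1+g_2$ with
$$g_1=(p-\ph(\vartheta))L(\vartheta)\ge0,\qquad g_2=\Gamma(\ph(\vartheta))-\Gamma(\ph(\theta))\ge0 .$$
Since $\vartheta\le\theta$, (\ref{Atan}) gives $\Lambda_t(x)\le T_\vartheta(x)+g_2\,(x-\theta)$. On $[6,\infty[$ we have
$\ph''/|\ph'|=L-w/\theta u\ge\frac56-\frac1{30}=\frac45$. Hence $g_2\le\ph'(\theta)-\ph'(\vartheta)$.
The line $T_\vartheta(x)+g_2\,(x-\theta)$ is thus a convex combination of $T_\vartheta$ and of the line of slope $\ph'(\theta)$ through
$(\theta,T_\vartheta(\theta))$. The latter lies below $T_\theta$, because $T_\vartheta(\theta)\le\ph(\theta)$.
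Both lie below $\ph$ by Lemma \ref{elem}(i), which proves (\ref{lines}).

It remains to bound $D=\int_{t_0}^\infty(\ph-\Lambda_t)(tb)\,dt/t$ from below.
If $\theta_0\le\theta_\star$, we put $B=b/\beta$. By (\ref{lines}) and Lemma \ref{elem}(iv),
$$D\ge\int_{\theta_0}^6(\ph-T_\theta)(\theta B)\,\frac{d\theta}\theta\ge c_2\min\big(1,(B-1)^2\big)
\ge\frac{c_2}9\,|h(\theta_0B)-h(\theta_0)|^2 .$$
If $\theta_0\ge\theta_\star$, then $h(\theta_0)=0$ and every $\Lambda_t$ lies below $\ph$, so $D\ge0$.
Comparing the values at $0$ and at $\theta_\star$, we see that $\Lambda_t\le T_{\theta_\star}$ on $[0,\theta_\star]$.
If $h(t_0b)\ne0$, that is if $t_0b<1$, it follows that $D\ge\int_1^2(\ph-T_{\theta_\star})(x)\,dx/x$.
This is a positive absolute constant.\qed

\subsection{Proof of the trace inequalities}

\subsubsection{Proof of Theorem \ref{main}}

We write $t_0$ for the time in the statement. Let $\psi_1,\dots,\psi_J\in C_0^\infty(\Omega)$ be orthonormal, and put $\mu_j=\|\Pi\psi_j\|^2$.
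The $\mu_j$ are positive, by the diamagnetic inequality.
Let $\Omega'\Subset\Omega$ be an open set containing the supports. For $t\ge t_0$, take $f_j=e^{-t\mu_j/2}\psi_j$.
Then $S(\gamma)=t\,\cE$. With $p=4\pi t\rho$, Proposition \ref{entropy} becomes, for any $\vartheta$,
\begin{equation}\label{fixedt}
4\pi\sum_je^{-t\mu_j}\le\int_{\Omega'}\Big[\frac{\cA(p,\vartheta;tb)}t-\frac p{4\vartheta^2}\,q_\vartheta(d\ln p,d\ln\vartheta)\Big]dv .
\end{equation}

We replace $p$ by the positive function $p_t=p+\delta e^{-t}$, $0<\delta\le1$. The expression
$$p\,q_\vartheta(d\ln p,Y)=u\,|dp|^2/p-(u-w)\,dp\cdot Y-c\,p\,|Y|^2$$
can only decrease, as $c\ge0$. Next, $\ln\ph+\vartheta L\ge0$ by concavity of $\ln\ph$. Hence $\partial_p\cA\ge-p-x$, and
$$\cA(p,\vartheta;tb)\le\cA(p_t,\vartheta;tb)+\delta e^{-t}(p_t+tb).$$

The family $(p_t)$ satisfies the assumptions of Lemma \ref{choice}. We take $\vartheta=\vartheta_t$ and integrate in $t$.
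Fubini's theorem applies, since $p_t$ and $|dp_t|^2/p_t$ decay exponentially, $\vartheta_t\le t\beta$ and
$|d\ln\vartheta_t|\le|d\ln\beta|+|d\ln p_t|$. With $f=h(t_0\beta)$ we get
$$4\pi\sum_{j\le J}\frac{e^{-t_0\mu_j}}{\mu_j}+\frac{c_1}4\int_{\Omega'}\big(|f-h(t_0b)|^2+t_0|df|^2\big)dv
\le\int_\Omega\ln\coth\frac{t_0b}2\,dv+O(\delta).$$
We let $\Omega'$ exhaust $\Omega$, choosing $\delta$ each time so that the last term tends to $0$.
The functions $f$ are bounded in $H^1_{loc}(\Omega)$. By weak compactness and lower semicontinuity, the inequality holds in the limit
with $\frac{c_1}4\cR_{t_0}(b)$ as the second term on the left.

Finally, the $\psi_j$ can be chosen so that the $\mu_j$ are arbitrarily close to the first $J$ min-max values of $-\Delta_A$.
Letting $J\to\infty$, we see that these values tend to infinity, and we obtain (\ref{mainE}).\qed

\subsubsection{Proof of Theorem \ref{pauli}}

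We proceed in the same way, at a single time $t$, with $\mu_j=\|\Pi\psi_j\|^2+\int b|\psi_j|^2dv$.
Now $S(\gamma)-t\,\cE=t\int b\rho\,dv$. So (\ref{fixedt}) holds with $\cA(p,\vartheta;x)-px$ in place of $\cA(p,\vartheta;x)$.
As before we may replace $p$ by $p+\delta$, at the cost of an error $O(\delta)$, and we call this function $p$ again.

The function $\Phi(x)=e^{-x}\ph(x)=2x/(e^{2x}-1)$ is decreasing and convex, since $\Phi''=2u\ph^2/x^2$, and
$\Phi'=-(1+L)\Phi$. Fix $\eps>0$. We take $\vartheta=\Phi^{-1}(p)$ where $p\le\Phi(\eps)$, and $\vartheta=\eps$ elsewhere. For $x\ge0$,
\begin{align*}
\cA(p,\vartheta;x)-px&=p-p\ln\frac p{\Phi(\vartheta)}-p\,(1+L(\vartheta))(x-\vartheta)\\
&\le\Phi(\vartheta)+\Phi'(\vartheta)(x-\vartheta)+2\eps p\ \le\ \Phi(x)+2\eps p .
\end{align*}
The gradient term has the right sign. This is clear where $\vartheta=\eps$. Elsewhere $d\ln p=-(u+\vartheta)\,d\ln\vartheta$, so that
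$$q_\vartheta\ge(u\vartheta^2-c)\,|d\ln\vartheta|^2\ge0,$$
because $c\le\frac53uw$ and $\vartheta^2\ge3w$ by (\ref{uw}). Letting $\delta$ and $\eps$ tend to $0$, we get
$4\pi t\sum_je^{-t\mu_j}\le\int_\Omega\Phi(tb)\,dv$, and we conclude by the min-max principle.\qed

\section{Spectral asymptotics for magnetic bottles}

\subsection{Statement of the results}

In this section $\Omega=\bH$. We assume (\ref{hypA}), that $b$ is bounded below, and that the area
$\omega(\lambda)$ of $\{b<\lambda\}$ is finite and regularly varying:
\begin{equation}\label{hypW}
\exists\,\alpha>0,\quad\forall\,\mu>0,\qquad\omega(\mu\lambda)/\omega(\lambda)\to\mu^\alpha\quad\text{as }\lambda\to\infty .
\end{equation}
This covers the behaviour $\omega(\lambda)\sim C\lambda^k\ln^j\lambda$, $k>0$, of the examples in \cite{MT1}.
For a function $f$ on $\bH$, let $\mathrm{osc}_rf(m)$ be the mean of $|f-f(m)|$ over the disc of centre $m$ and radius $r$.
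We consider two conditions, each required for all $R>0$ and $\eps>0$ as $\lambda\to\infty$:
\begin{align}
&\mathrm{area}\,\big\{b<\lambda,\ \ \mathrm{osc}_{R/\sqrt\lambda}\,b>\eps\lambda\big\}=o(\omega(\lambda)),\label{V}\\
&\mathrm{area}\,\big\{b<\lambda,\ \ \mathrm{osc}_{R/\sqrt\lambda}\min(b,\lambda)>\eps\lambda\big\}=o(\omega(\lambda)).\label{V'}
\end{align}
They say that the field is nearly constant at the magnetic length, outside a negligible part of the bottle.
Condition (\ref{V}) holds for instance if $b\to\infty$ and $|db|=o(b^{3/2})$ at infinity.

\begin{theorem}\label{weyl}
Under these assumptions, $-\Delta_A$ has a compact resolvent and
$$W(\lambda)\sim\frac\alpha{\alpha+1}\,\frac{(1-2^{-\alpha-1})\,\zeta(\alpha+1)}{2\pi}\;\lambda\,\omega(\lambda).$$
Moreover:

{\rm(a)} one always has $N(\lambda)=O(W(\lambda))$ and $\liminf N(\lambda)/W(\lambda)\le1$;

{\rm(b)} if (\ref{V}) holds, then $N(\lambda)\sim W(\lambda)$;

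{\rm(c)} if $N(\lambda)\sim W(\lambda)$, then (\ref{V'}) holds.
\end{theorem}

\begin{corollary}\label{iff}
Assume in addition that $b(m')\le C(1+|b(m)|)$ whenever $m$ and $m'$ are at distance at most $1$.
Then $N(\lambda)\sim W(\lambda)$ if and only if (\ref{V}) holds.
\end{corollary}

Indeed, $b$ and $\min(b,2C\lambda)$ then coincide on the discs which occur in (\ref{V}), for large $\lambda$.
So (\ref{V'}) at the level $2C\lambda$ gives (\ref{V}) at the level $\lambda$.

\subsection{Reduction to a positive field}

The function $f=\max(b,1)-b$ is bounded. The form $\big(\int_y^\infty f(x,s)s^{-2}ds\big)dx$ is a primitive of $f\,dv$,
and it is bounded for the hyperbolic metric. Adding it to $A$ moves the square roots of the min-max values by $O(1)$.
It changes $W$ by $O(\lambda)$, leaves $\omega(\lambda)$ unchanged for $\lambda>1$, and does not affect (\ref{V}) or (\ref{V'}).
By (\ref{hypW}), we may therefore assume that $b\ge1$.

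Let $I(\lambda)=\int_{b<\lambda}b\,dv$. By Karamata's theorem $I(\lambda)\sim\frac\alpha{\alpha+1}\lambda\omega(\lambda)$.
By Potter's bounds \cite{BGT}, $I(\lambda/n)\le Cn^{-1-\alpha/2}I(\lambda)$ for all $n\ge1$ and large $\lambda$.
Since $2\pi W(\lambda)=\sum_kI(\lambda/(2k+1))$, dominated convergence gives the stated equivalent of $W$.
The right-hand side of (\ref{mainE}) is finite, so the resolvent is compact.

\subsection{The lower bound estimate}

\begin{proposition}\label{lower}
If (\ref{V}) holds, then $\liminf N(\lambda)/W(\lambda)\ge1$.
\end{proposition}

\noindent{\bf Proof.}
Fix a small $\eps>0$. By (\ref{square}), there is $R$ such that
\begin{equation}\label{R}
N_R(\beta,1-\eps)\ge(1-\eps)R^2\nu(\beta,1-2\eps)\qquad\text{for all }\beta\in[\eps,1].
\end{equation}
Put $l=R/\sqrt\lambda$ and $y_j=(1+l)^j$. We tile $\bH$ by the cells
$]kly_j,(k+1)ly_j[\,\times\,]y_j,y_{j+1}[$, with $j,k\in\mathbb Z$. Each has area at most $l^2$ and diameter at most $2l$.
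Given $\delta>0$, we call a point $m$ good if $\eps\lambda\le b(m)<\lambda$ and $\mathrm{osc}_{2l}\,b(m)\le\delta\lambda$.

Let $m$ be a good point of a cell, and put $\beta=b(m)/\lambda$. A similarity maps the cell onto the Euclidean square $Q$ of side $R$.
It preserves the form $\|\Pi f\|^2$, and it transforms $\lambda\,dv$ into $(1+O(l))\,dx\,dy$.
The new field differs from $\beta$ by at most $\delta'=C_R(\delta+l)$ in $L^1(Q)$.
Let $A_\beta$ be a smooth potential of the constant field $\beta$. The Hodge decomposition in $L^2(Q)$ gives
$$A=A_\beta+d\chi+{\star}d\psi,\qquad\chi\in H^1(Q),\quad\psi\in H^1_0(Q),\quad\|\Delta\psi\|_{L^1}\le\delta' .$$
Testing $\Delta\psi$ against the truncation of $\psi$ at the levels $\pm1$, we get $\int_{|\psi|<1}|d\psi|^2\le\delta'$.
So the cut-off function $\varrho=(1-|\psi|)_+$ satisfies
$$\|d\varrho\|^2\le\delta',\qquad\|\varrho\,d\psi\|^2\le\delta',\qquad\|1-\varrho\|^2\le C_R\,\delta',$$
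the last inequality being Poincar\'e's.

Let $f$ be a combination of Dirichlet eigenfunctions of $-\Delta_{A_\beta}$ on $Q$ with eigenvalues below $1-\eps$.
The diamagnetic inequality gives $\|f\|_\infty\le C\|f\|$, with $C$ absolute. Moreover
$$\Pi\,(e^{i\chi}\varrho f)=e^{i\chi}\big(\varrho\,(-id-A_\beta)f-if\,d\varrho-f\varrho\,{\star}d\psi\big).$$
Hence, if $\delta$ is small and $\lambda$ is large in terms of $\eps$ and $R$, the map $f\mapsto e^{i\chi}\varrho f$ is injective.
Its values, carried back to the cell, have Rayleigh quotients below $\lambda$.
By (\ref{R}), the cell thus carries a trial space of dimension at least $(1-\eps)\,l^2\nu(b(m),(1-2\eps)\lambda)$.

This holds for every good point of every cell, so
$$N(\lambda)\ge(1-\eps)\int_{\rm good}\nu\big(b,(1-2\eps)\lambda\big)\,dv .$$
The remaining points of $\{b<\lambda\}$ have area at most $\omega(\eps\lambda)+o(\omega(\lambda))$, and $\nu(b,\lambda)\le\lambda/2\pi$.
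We conclude by letting $\lambda\to\infty$ and then $\eps\to0$.\qed

\subsection{The upper bound estimate and the converse}

Put $k(\mu)=(1+\mu)e^{-\mu}/\mu^2$ and $n_t(\mu)=N(\mu/t)/W(1/t)$. After an integration by parts, (\ref{mainE}) reads
\begin{equation}\label{abel}
\int_0^\infty n_t\,k\,d\mu+\frac{c_0\cR_t(b)}{tW(1/t)}\ \le\ \int_0^\infty\frac{W(\mu/t)}{W(1/t)}\,k\,d\mu
\ =\ \int_0^\infty\mu^{\alpha+1}k\,d\mu+o(1)
\end{equation}
as $t\to0$. The limit is justified by Potter's bounds, since $W$ vanishes on $[0,1]$.

As $n_t$ is nondecreasing, (\ref{abel}) shows that $n_t(1)$ is bounded. Suppose that $\liminf N/W\ge\ell$.
Then $\liminf n_t(\mu)\ge\ell\mu^{\alpha+1}$ for each $\mu$, and Fatou's lemma forces $\ell\le1$. This proves (a).

Suppose now that $\liminf N/W\ge1$. Then $(\mu^{\alpha+1}-n_t)_+\to0$ in $L^1(k\,d\mu)$, by dominated convergence.
So (\ref{abel}) implies both
$$n_t\to\mu^{\alpha+1}\ \text{ in }L^1(k\,d\mu)\qquad\text{and}\qquad\cR_t(b)=o(\omega(1/t)).$$
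By monotonicity, the first statement gives $n_t(1)\to1$. Together with Proposition \ref{lower}, this proves (b).

For (c) we use the second statement, with $t=1/\lambda$ and $r=R\sqrt t$.
Integrating along geodesics and using the invariance of the Liouville measure, we have
$\|\mathrm{osc}_rf\|\le r\|df\|$. Also $\|\mathrm{osc}_rf\|\le2\|f\|$. Splitting $h(tb)=f+(h(tb)-f)$, we obtain
$$\|\mathrm{osc}_r\,h(tb)\|^2\le(4+R^2)\,\cR_t(b)=o(\omega(\lambda)).$$
Since $h(tb)=1-\min(b,\lambda)/\lambda$, condition (\ref{V'}) follows from Chebyshev's inequality.\qed

\bigskip
\begin{center}{\bf APPENDIX}\end{center}
\appendix

\section{Estimates for the constant field heat kernel}

Let $E(\theta)=T_\theta(0)=(1+u)\ph=\theta^2\cosh\theta/\sinh^2\theta$. Note that $E'=-\theta\ph''$.
The functions $H$ and $\kappa$ are those of the proof of Lemma \ref{choice}.

\begin{lemma}\label{elem}
{\rm(i)} The equation $E=1$ has a single positive root $\theta_\star$, and $\frac52<\theta_\star<3$.
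We have $E>1$ on $]0,\theta_\star[$, while $E$ is decreasing and $\ph$ is convex on $[\theta_\star,\infty[$.
If $\theta\ge\theta_\star$, then $T_\theta\le\ph$ on $[0,\infty[$. Also $T_{\theta_\star}<\ph$ on $]0,\theta_\star[$.

{\rm(ii)} $H>0$ on $[\theta_\star,\infty[$, and $\int_{\theta_0}^6H\,d\theta\ge1/250$ for $0<\theta_0\le\theta_\star$.

{\rm(iii)} $\kappa\ge0$ on $]0,6]$, and $\ph\,\kappa/\theta^2+H\ge0$ on $[6,\infty[$.

{\rm(iv)} There is $c_2>0$ such that, for $0<\theta_0\le\theta_\star$ and $B>0$,
$$J(B):=\int_{\theta_0}^6(\ph-T_\theta)(\theta B)\,\frac{d\theta}\theta\ \ge\ c_2\min\big(1,(B-1)^2\big).$$
\end{lemma}

\noindent{\bf Proof.}
(i) We have
$$\ph''(\theta)\sinh^3\theta=\sum_{k\ge1}\frac{2k-3}4\,\frac{(2\theta)^{2k+1}}{(2k+1)!},$$
and only the first coefficient is negative. So $\ph$ is strictly concave up to a single inflection point, and strictly convex beyond it.
Accordingly $E$ increases from $E(0)=1$, and then decreases to $0$. We compute $E(\frac52)>1.04$ and $E(3)<0.91$.
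Let $\theta\ge\theta_\star$. The function $\ph-T_\theta$ is nonnegative on the convex part, and vanishes there only at $\theta$.
It equals $1-E(\theta)\ge0$ at $0$, and it is concave in between. The assertions follow.

(ii) For $\theta\ge\frac52$ we have $u>\frac32$, hence $\frac25(u^2-w)>\frac13u$ and $H>0$.
Next, $15H=-P'$ with $P=6E-5\ph=(6u+1)\ph$. We have $P\ge1$ on $]0,\theta_\star]$, because $E\ge1\ge\ph$ there.
Also $P(6)<0.94$, because $\ph(6)<0.03$ and $u(6)<5.001$.

(iii) We first show that $w\le\theta/\sqrt7$. At a maximum point of $w/\theta$ we have $w=\theta w'=2(1-w)u$. By (\ref{uw}), at this point
$$\frac{\theta^2}{w^2}=\frac1{4(1-w)^2}+\frac1{w(1-w)}+\frac1w .$$
This is a convex function of $w\in\,]0,1[$, and its minimum is $7$, attained at $w=\frac12$.

With $z=w/u\in\,]0,1[$, formulas (\ref{q}) and (\ref{kappa}) give
$$\frac\kappa u=\theta\Big(\frac{2z}5+\frac13\Big)-w\Big(1+\frac{2z}3\Big)+\frac23(1-z)-\frac14\Big(\frac{2\theta}5-1+z\Big)^2 .$$
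For $\theta\le\frac52$, we replace $w$ by $\theta/\sqrt7$ and let $z$ range over $[0,1]$.
For $\frac52\le\theta\le6$, we replace $w$ by $1$ and note that $z\le\frac23$.
In both cases we get a lower bound which is concave in $\theta$ and in $z$ separately. It is therefore enough to look at the corners.
In the first case the values at $(\theta,z)=(0,0),\,(0,1),\,(\frac52,0),\,(\frac52,1)$ are
$$\frac5{12},\qquad0,\qquad\frac32-\frac5{2\sqrt7},\qquad\frac{19\sqrt7-50}{12\sqrt7},$$
and they are nonnegative, since $19^2\cdot7=2527>50^2$. In the second case the values at $(\frac52,0)$ and $(\frac52,\frac23)$
are $\frac12$ and $\frac16$, and those at $(6,0)$ and $(6,\frac23)$ exceed $1$.

For $\theta\ge6$ we have $c\le u$ and $u>\theta-1$, so
$$\kappa+\frac{\theta^2H}\ph=\frac25\,\theta u^2-c-\frac u4\Big(\frac{2\theta}5-1+z\Big)^2
\ge u\Big(\frac25\,\theta(\theta-1)-1-\frac{\theta^2}{25}\Big)>0 .$$

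(iv) We have $J(1)=J'(1)=0$ and $J''(B)=(E(\theta_0B)-E(6B))/B^2$. By (i), $E(\theta_0B)\ge\min(1,E(\theta_\star B))$. Hence $J\ge J_0$, where
$$J_0(1)=J_0'(1)=0,\qquad J_0''(B)=\frac{\min(1,E(\theta_\star B))-E(6B)}{B^2}.$$
This function does not depend on $\theta_0$, and $J_0''>0$ for $B>\theta_\star/6$.
It remains to bound it from below for $B\le\theta_\star/6$. There
$$J_0(B)=\int_0^6\Big(1-\frac{6B}x\Big)_+(1-E(x))\,\frac{dx}x\ \ge\ \Big(1-\frac{6B}{\theta_\star}\Big)\int_0^6(1-E(x))\,\frac{dx}x,$$
because the weight is nondecreasing and $1-E$ has the sign of $x-\theta_\star$. Finally
$$\int_0^6(1-E(x))\,\frac{dx}x=\Big[\ln x-\ln\tanh\frac x2+\ph(x)\Big]_0^6>\ln3-1>0 .$$
So $J_0$ is continuous and positive on $[0,\infty[\,\setminus\{1\}$. It increases on $[1,\infty[$, and $J_0''(1)>0$.
This proves (iv).\qed

\end{document}
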